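\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ol}{\overline}
\newcommand{\bPhi}{\bar\Phi}
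\newcommand{\bPsi}{\bar\Psi}

\begin{document}
\title[Flow equivalence and rigidity]{Flow equivalence and rigidity for higher rank graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda$ be a finite strongly connected higher rank graph, periodic or not, and let $\M_\Lambda$ be the cycline subalgebra of $\ca(\Lambda)$. We prove that two pairs of the form $(\ca(\Lambda),\M_\Lambda)$ are stably isomorphic precisely when the associated $\bZ^k$-shifts are flow equivalent, in the sense that they have a common cross section compatible with their stable sets. In rank one this is the theorem of Matsumoto and Matui. The main step is that every equivalence of the one-sided groupoids lifts to the two-sided shifts, with no assumption on degrees. It follows that the pair of $\Lambda$ determines the pair of the opposite graph. We also obtain a rigidity theorem of Mostow type: for a torsion-free, type-preserving uniform lattice of an irreducible affine building of dimension at least two, the Cartan pair of the boundary action determines both the lattice and the action.
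\end{abstract}

\subjclass[2020]{46L05, 37B51, 22A22, 20E42}
\keywords{$k$-graph, cycline subalgebra, Cartan pair, flow equivalence, affine building}
\maketitle

\section{Introduction}

Let $\Lambda$ be a finite strongly connected $k$-graph. Higher rank graphs were introduced in \cite{KP00}, following the work of Robertson and Steger on boundary actions of lattices in $\widetilde A_2$ buildings \cite{RS99}. The algebra $\ca(\Lambda)$ contains a distinguished abelian subalgebra, the cycline subalgebra $\M_\Lambda$ of \cite{BNR14}. Yang \cite{Yang} showed that it is a MASA with a faithful conditional expectation, even if $\Lambda$ is periodic; see \cite{BNRSW16} for general $k$-graphs. When $\ca(\Lambda)$ is simple, it remembers only its K-theory. So one wants to know how much of $\Lambda$ is remembered by the pair $(\ca(\Lambda),\M_\Lambda)$.

For $k=1$ the answer is the theorem of Matsumoto and Matui \cite{MM14}, extended to reducible graphs in \cite{CEOR19}: the stable isomorphism class of the pair is a complete invariant for flow equivalence of the two-sided shift. For $k\ge 2$ there are two partial answers. Carlsen and Rout \cite{CR21} treat the stable isomorphisms which also intertwine the gauge actions, and these correspond to conjugacies of the $\bZ^k$-shifts of \cite{KP03}. Matui \cite{Mat16} classifies the groupoids of products of $1$-graphs. In addition, several moves which imitate flow equivalence are known to preserve Morita equivalence \cite{EFG22}. The proof in \cite{MM14} shows that an isomorphism of groupoids preserves positivity of the degree cocycle up to a coboundary. This is false in higher rank, already for pullbacks (Example \ref{Eg:pullback}).

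In this paper we answer the question in every rank: \emph{two cycline pairs are stably isomorphic if and only if the two-sided shifts are flow equivalent} (Theorem \ref{T:main}). Flow equivalence is defined through cross sections, as in \cite{PS75}, and preservation of stable sets takes the place of orientation. The substance of the result is a lifting theorem, which holds for all actions of $\bN^k$ by surjective local homeomorphisms of a Cantor set with an invariant measure of full support. Two-sided paths are flats in the fibres of the groupoid, and a flat is a cycle of top dimension. An equivalence of groupoids sends it to a cycle of polynomial growth. A counting argument shows that this cycle branches only on a set of density zero, and recurrence then shows that it does not branch at all.

In rank one the pair retains very little: by \cite{Fra84}, only $K_0$ and a sign. In higher rank it can retain everything. We use the lifting theorem to prove that \emph{for torsion-free, type-preserving uniform lattices of irreducible affine buildings of dimension at least two, every stable continuous orbit equivalence between boundary actions comes from an isomorphism of the lattices and a conjugacy of the actions} (Theorem \ref{T:mostow}). Exotic buildings are allowed. For rigidity of continuous orbit equivalence in other settings, see \cite{Li18}.

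Some of our tools are borrowed. Quasiflats are studied through supports of top-dimensional cycles in \cite{KL97, BKS16}, under curvature assumptions which we do not have. The Koszul complex is used for these groupoids in \cite{FKPS19}. Trivializing a cocycle by holonomy is a familiar method in higher rank dynamics \cite{Sch95, KK96}.

Section \ref{S:sys} gives the background and the definition of flow equivalence. The lifting theorem is proved in Section \ref{S:lift}. In Section \ref{S:pairs} we classify cycline pairs and deduce a duality theorem. Section \ref{S:build} contains the application to buildings.

\subsection*{Notation and Conventions}

\textbf{All $k$-graphs are finite and source-free, and $k\ge 1$.} We write $e_1,\dots,e_k$ for the generators of $\bN^k$, and $\one$ for their sum. The algebra of compact operators on $\ell^2(\bN)$ is $\K$, and $c_0$ is its diagonal. The range and source maps of a groupoid $\G$ are $r$ and $s$, and $\G^x=r^{-1}(x)$.

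\section{Systems and Flow Equivalence}\label{S:sys}

It costs nothing to work with a class larger than that of path spaces.

\begin{defn}
A \textit{system of rank $k$} is a non-empty, compact, metrizable, totally disconnected space $X$ with an action $\sigma$ of $\bN^k$ by surjective local homeomorphisms. It is \textit{recurrent} if it has an invariant probability measure of full support.
\end{defn}

The groupoid of $X$ is the Hausdorff \'etale groupoid
\[
\G_X=\{(x,p-q,y): p,q\in\bN^k,\ \sigma^px=\sigma^qy\},
\]
where $(x,n,y)$ has range $x$, source $y$ and \textit{degree} $d(x,n,y)=n$. For fixed $p$ and $q$, these triples form a compact open set with the topology inherited from $X\times X$. If $X$ is the infinite path space $\Lambda^\infty$ of a $k$-graph, we write $\G_\Lambda$ for $\G_X$. Then $\ca(\Lambda)=\ca_r(\G_\Lambda)$, and the diagonal algebra $\fD_\Lambda$ is $C(\Lambda^\infty)$ \cite{KP00}. Recall that $\Lambda$ is \textit{strongly connected} if $v\Lambda w\neq\varnothing$ for all vertices $v,w$.

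\begin{lem}[cf.\ \cite{KP03}]\label{L:parry}
If $\Lambda$ is strongly connected, then $\Lambda^\infty$ is a recurrent system.
\end{lem}

\begin{proof}
The matrices $A_n=(|v\Lambda^nw|)_{v,w}$ commute, and a finite sum of them has positive entries. Let $\xi,\eta$ be the left and right Perron vectors of that sum, with $\xi\cdot\eta=1$. By uniqueness they are eigenvectors of each $A_n$, with a common eigenvalue $\rho_n$, and $\rho_n>0$ because there are no sources. As $\xi A_n=\rho_n\xi$, the matrix $A_n$ has no zero column. So $\sigma^n$ is onto. The required measure gives $\lambda\Lambda^\infty$ the mass $\xi_{r(\lambda)}\eta_{s(\lambda)}/\rho_{d(\lambda)}$.
\end{proof}

The \textit{two-sided shift} of a system $X$ is
\[
\ol X=\{z=(z_n)_{n\in\bZ^k}: \sigma^pz_n=z_{n+p}\text{ for all } n\in\bZ^k,\ p\in\bN^k\},
\]
with the $\bZ^k$-action $(\sigma^mz)_n=z_{m+n}$. For $X=\Lambda^\infty$ it is the space of two-sided paths. It is again a system, and is recurrent if $X$ is. The map $z\mapsto z_0$ is a quotient map onto $X$, and each locally constant function on $\ol X$ depends only on $z_{-N\one}$ for some $N$. The elements of $\G_{\ol X}$ are the triples $[z,n]:=(z,n,\sigma^nz)$. There is a continuous functor
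\[
\pi:\G_{\ol X}\to\G_X,\qquad \pi[z,n]=(z_0,n,z_n),
\]
whose image generates $\G_X$.

For continuous functors $\Phi,\Phi'$ between two groupoids, we write $\Phi\cong\Phi'$ if $\Phi'(g)=\theta(r(g))\Phi(g)\theta(s(g))^{-1}$ for some continuous map $\theta$. We call $\Phi$ an \textit{equivalence} if it has a \textit{quasi-inverse}, that is, a continuous functor $\Psi$ with $\Psi\Phi\cong\mathrm{id}$ and $\Phi\Psi\cong\mathrm{id}$. For \'etale groupoids both composites are then local homeomorphisms on units, and hence so is $\Phi$.

By \cite[Theorem 3.12]{FKPS19}, for ample Hausdorff groupoids with compact unit spaces the following are the same: the existence of an equivalence; isomorphism after taking the product with the full equivalence relation on $\bN$; and isomorphism of the restrictions to some clopen sets meeting every orbit. Such clopen sets are called \textit{cross sections}.

\begin{defn}\label{D:flow}
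A continuous functor $\bPhi:\G_{\ol X}\to\G_{\ol Y}$ is \textit{causal} if there is $N$ such that
\[
z_{-N\one}=z'_{-N\one}\ \Longrightarrow\ \bPhi(z)_{N\one}=\bPhi(z')_{N\one}.
\]
The shifts $\ol X$ and $\ol Y$ are \textit{flow equivalent} if there is a causal equivalence $\G_{\ol X}\to\G_{\ol Y}$ with a causal quasi-inverse.
\end{defn}

Thus causality says that local stable sets go into local stable sets. For infinite irreducible shifts of finite type in rank one, an equivalence either preserves or reverses the direction of all orbits, and it is causal exactly in the first case. So we recover classical flow equivalence, in the form given in \cite{PS75}. For $k\ge2$ we work with cross sections throughout, and we do not claim that a flow equivalence is induced by a homeomorphism of suspensions.

Note that $\bPsi\bPhi\cong\mathrm{id}$ means that there is a locally constant $m:\ol X\to\bZ^k$ with
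\begin{equation}\label{E:m}
\bPsi\bPhi(z)=\sigma^{m(z)}z,\qquad d(\bPsi\bPhi[z,n])=n+m(\sigma^nz)-m(z).
\end{equation}
Here is the easy half of our classification.

\begin{prop}\label{P:descent}
If $\ol X$ and $\ol Y$ are flow equivalent, then $\G_X$ and $\G_Y$ are equivalent.
\end{prop}

\begin{proof}
Let $\bPhi,\bPsi$ be as in Definition \ref{D:flow}. Each shift is a functor isomorphic to the identity. Replacing $\bPhi$ by $\sigma^{N\one}\bPhi\sigma^{N\one}$ with $N$ large, we may assume that $\bPhi(z)_0$ and the degrees of the $\bPhi[z,e_i]$ depend only on $z_0$. We do the same for $\bPsi$.

For $p\in\bN^k$, the element $b(z_0,p):=\pi\bPhi[z,p]$ is now a well-defined continuous function of $z_0$, and $b(x,p+q)=b(x,p)b(\sigma^px,q)$. Hence
\[
\Phi(x,p-q,y):=b(x,p)b(y,q)^{-1}\qquad(\sigma^px=\sigma^qy)
\]
defines a continuous functor with $\Phi\pi=\pi\bPhi$. Define $\Psi$ in the same way.

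Take $n=N\one$ large in \eqref{E:m}. Then $m(\sigma^nz)$ and $d(\bPsi\bPhi[z,n])$ depend only on $z_0$, and therefore so does $m(z)$. So $\theta(z_0):=\pi[z,m(z)]^{-1}=(\Psi\Phi(z_0),-m(z),z_0)$ is well defined and continuous. By \eqref{E:m} we have $\Psi\Phi(g)=\theta(r(g))g\theta(s(g))^{-1}$ on the image of $\pi$, hence on $\G_X$. The other composite is symmetric.
\end{proof}

\section{Flats and a Lifting Theorem}\label{S:lift}

We now go in the other direction, and recover $\ol X$ from $\G_X$.

\subsection{Cycles in a fibre}

Fix a system $X$ of rank $k$ and a fibre $V=\G_X^x$. The monoid $\bN^k$ acts on $V$ by
\[
(x,n,y)\cdot p=(x,n+p,\sigma^py).
\]
Joining each $v$ to each $v\cdot e_i$ makes $V$ a connected graph, with valence bounded independently of $x$. We give it the path metric, and call $d(v)$ the \textit{height} of $v$. Left multiplication by an element of $\G_X$ is an isometry between fibres which commutes with the action. The function $g\mapsto\dist(r(g),g)$ is bounded on compact sets.

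If $\dist(u,v)\le C$, then induction along a path gives $u\cdot p=v\cdot q$ for some $p,q\le C\one$. In particular,
\begin{equation}\label{E:merge}
\dist(u,v)\le C\ \text{ and }\ d(u)=d(v)\quad\Longrightarrow\quad u\cdot C\one=v\cdot C\one.
\end{equation}

A \textit{flat} is an $\bN^k$-invariant subset of $V$ with exactly one vertex of each height. The height maps it isometrically onto $\bZ^k$ with the $\ell^1$-metric. Each $z\in\ol X$ gives the flat
\[
P_z=\{\pi[z,n]:n\in\bZ^k\}\subseteq\G_X^{z_0}.
\]
Every flat is a left translate of some $P_z$, and $P_z=\pi[z,n]P_{\sigma^nz}$.

Let $C_j(V)$ be the free abelian group on the \textit{cubes} $(v,S)$, where $v\in V$ and $S=\{i_1<\dots<i_j\}\subseteq\{1,\dots,k\}$. Put
\[
\partial(v,S)=\sum_{t=1}^j(-1)^{t-1}\big((v\cdot e_{i_t},S\setminus\{i_t\})-(v,S\setminus\{i_t\})\big).
\]

\begin{lem}\label{L:acyclic}
The augmented complex $C_*(V)\to\bZ\to0$ is exact.
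\end{lem}

\begin{proof}
Let $T_iv=v\cdot e_i$. Then $C_*(V)$ is the Koszul complex of the commuting operators $T_i-1$ on $\bZ[V]$. Each $T_i$ acts as the identity on its homology. So the homology does not change when we invert the $T_i$, localization being exact. By \eqref{E:merge}, the height identifies the localized module with $\bZ[\bZ^k]$, whose Koszul complex resolves $\bZ$.
\end{proof}

As $V$ is locally finite, $\partial$ is also defined on infinite chains. An infinite $k$-chain is just a function $a:V\to\bZ$, and $\partial a=0$ if and only if
\begin{equation}\label{E:cycle}
a(w)=\sum_{v\cdot e_i=w}a(v)\qquad(w\in V,\ 1\le i\le k).
\end{equation}
We then call $a$ a \textit{top cycle}. The indicator function $1_P$ of a flat is an example. We say that $v\in\supp a$ is a \textit{branch vertex} of $a$ if $v\cdot e_i=v'\cdot e_i$ for some $i$ and some other $v'\in\supp a$.

\begin{lem}\label{L:count}
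Let $a$ be a top cycle.
\begin{itemize}
\item[(i)] Suppose that for all $t$, every ball of radius $t$ contains at most $C(t+1)^k$ points of $\supp a$. Then the number of branch vertices with height in $[-t,t]^k$ is $O(t^{k-1})$.
\item[(ii)] If $a\neq0$ has no branch vertex, then it is a multiple of $1_P$ for a flat $P$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{E:cycle}, for $w\in\supp a$ and $p\in\bN^k$ there is $v\in\supp a$ with $v\cdot p=w$. Hence the number $\nu(n)$ of points of $\supp a$ of height $n$ is a non-increasing function of each coordinate of $n$.

(i) Take $m$ points of $\supp a$ of height $n$, lying in a ball of radius $t_0$. For each $p\in\{0,\dots,t\}^k$ they give $m$ points of $\supp a$ of height $n-p$ in the concentric ball of radius $t_0+kt$. So $m(t+1)^k\le C(t_0+kt+1)^k$. Letting $t\to\infty$ shows that $\nu\le m_0:=Ck^k$.

If there is a branch vertex of height $n$ in the direction $i$, then $\nu(n)>\nu(n+e_i)$. This happens at most $m_0$ times on each line parallel to $e_i$. So at most $km_0^2(2t+1)^{k-1}$ branch vertices have height in $[-t,t]^k$.

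(ii) Now \eqref{E:cycle} gives $a(v\cdot e_i)=a(v)$ for $v\in\supp a$. So $\supp a$ is invariant, and by the first paragraph it contains vertices of every height. Two distinct vertices of the same height in $\supp a$ would eventually merge, by \eqref{E:merge}, and this would produce a branch vertex. Thus $\supp a$ is a flat, and $a$ is constant on it.
\end{proof}

\subsection{Equivalences preserve flats}

For the rest of this section, let $X$ and $Y$ be systems of ranks $k$ and $l$. Let $\Phi:\G_X\to\G_Y$ be an equivalence with quasi-inverse $\Psi$, and write
\[
\Psi\Phi(g)=\theta(r(g))\,g\,\theta(s(g))^{-1}.
\]
The edges of the fibres come from a compact subset of the groupoid. So $\Phi$ and $\Psi$ are uniformly Lipschitz on fibres. Moreover, $\Psi\Phi(g)$ is at bounded distance from $\theta(r(g))g$, and similarly for $\Phi\Psi$. Consequently $\Phi$ and $\Psi$ restrict to quasi-isometries of fibres, with constants independent of the fibre.

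\begin{lem}\label{L:chain}
We have $k=l$. There are a constant $R$ and homomorphisms $F_x$, from top cycles on $\G_X^x$ to top cycles on $\G_Y^{\Phi(x)}$, with the following properties.
\begin{itemize}
\item[(i)] $F_{r(g)}(ga)=\Phi(g)F_{s(g)}(a)$.
\item[(ii)] $\supp F_x(a)$ lies within distance $R$ of $\Phi(\supp a)$.
\item[(iii)] If $u$ is a continuous map from an open subset of $\ol X$ to $\G_Y$ with $r(u(z))=\Phi(z_0)$, then the value of $F_{z_0}(1_{P_z})$ at $u(z)$ is a locally constant function of $z$.
\end{itemize}
There are such maps $F'_y$ for $\Psi$ as well, and $F'_{\Phi(x)}F_x(a)=\theta(x)a$.
\end{lem}

\begin{proof}
Call a family of homomorphisms $F_x:C_j(\G_X^x)\to C_{j'}(\G_Y^{\Phi(x)})$ \textit{admissible over $\Phi$} if it satisfies (i) and each map $x\mapsto F_x(x,S)$ is \textit{locally constant}. The latter means that near each point it is a finite sum $\sum_\iota n_\iota(u_\iota(x),S_\iota)$, with $n_\iota,S_\iota$ constant and $u_\iota$ continuous. By (i), the chains $F_x(x,S)$ determine the family, and they may be prescribed freely. By compactness of $X$, the chain $F_x(v,S)$ is supported within a uniformly bounded distance of $\Phi(v)$. Since $\Phi$ is a quasi-isometry on fibres, an admissible family extends to infinite chains.

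We construct an admissible chain map by induction, starting with $F_x(v,\varnothing)=(\Phi(v),\varnothing)$. Suppose it is defined below degree $j$, and let $|S|=j$. Then $x\mapsto F_x\partial(x,S)$ is a locally constant family of cycles in the augmented complexes. At a given $x$ this cycle is the boundary of a finite chain, by Lemma \ref{L:acyclic}. Since $r$ is a local homeomorphism, that chain extends to a locally constant family near $x$. The boundary equation persists near $x$, because two continuous lifts of $\Phi$ through $r$ which agree at $x$ agree near $x$. A finite clopen partition of $X$ now gives a global choice of $F_x(x,S)$.

Properties (i) and (ii) are clear. For (iii), only the cubes based at $\pi[z,n]$ with $n$ in a finite set contribute, locally in $z$. Each contributes a locally constant chain, and the set on which two continuous lifts agree is clopen.

Construct $F'$ in the same way. Both $F'_{\Phi(x)}F_x$ and left multiplication by $\theta(x)$ are admissible chain maps over $\Psi\Phi$ which preserve the augmentation. The same induction gives an admissible chain homotopy $H$ between them. For a top cycle $a$ we have $\partial a=0$, and $Ha=0$ as there are no $(k+1)$-cubes. So $F'_{\Phi(x)}F_x(a)=\theta(x)a$. In particular the $k$-chain $F_x(1_P)$ is non-zero, whence $l\ge k$. By symmetry $k=l$.
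\end{proof}

\begin{thm}\label{T:flats}
Suppose that $X$ and $Y$ are recurrent. To every flat $P\subseteq\G_X^x$ there corresponds a flat $\Phi_*P\subseteq\G_Y^{\Phi(x)}$ whose Hausdorff distance from $\Phi(P)$ is bounded independently of $x$ and $P$. Moreover,
\[
\Phi_*(gP)=\Phi(g)\Phi_*P\qquad\text{and}\qquad\Psi_*\Phi_*P=\theta(x)P.
\]
\end{thm}

\begin{proof}
For $z\in\ol X$ put $a_z=F_{z_0}(1_{P_z})$. This is a non-zero top cycle, and
\begin{equation}\label{E:az}
a_z=\Phi(\pi[z,n])\,a_{\sigma^nz}\qquad(n\in\bZ^k).
\end{equation}
Its support lies within distance $R$ of the image of the quasi-isometric embedding $n\mapsto\Phi(\pi[z,n])$ of $\bZ^k$. As the valence is bounded, Lemma \ref{L:count} (i) applies to $a_z$.

Let $U$ be the set of those $z$ for which $a_z$ has a branch vertex within distance $R$ of the unit $\Phi(z_0)$. This set is open. Indeed, two vertices $v\ne v'$ with $v\cdot e_i=v'\cdot e_i$ extend to continuous lifts near $z$. For nearby points these lifts remain distinct, satisfy the same equation and the same bound on distance, and carry the same coefficients by Lemma \ref{L:chain} (iii).

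Fix $z$. If $n\in[-t,t]^k$ and $\sigma^nz\in U$, then by \eqref{E:az} the cycle $a_z$ has a branch vertex within distance $R$ of $\Phi(\pi[z,n])$. This vertex has height $O(t)$, and each vertex arises from a bounded number of $n$. So Lemma \ref{L:count} (i) gives
\[
\frac{\#\{n\in[-t,t]^k:\sigma^nz\in U\}}{(2t+1)^k}\longrightarrow0 .
\]
Integrating against an invariant probability measure $\mu$ of full support, we obtain $\mu(U)=0$. Hence $U$ is empty.

Every branch vertex of $a_z$ lies within distance $R$ of some $\Phi(\pi[z,n])$, so by \eqref{E:az} there are none. By Lemma \ref{L:count} (ii) and left translation, $F_x(1_P)$ is a non-zero multiple of the indicator function of a flat, for every flat $P$. Call this flat $\Phi_*P$, and define $\Psi_*$ in the same way. The two identities follow from Lemma \ref{L:chain}, and $\Phi_*P$ lies within distance $R$ of $\Phi(P)$.

Conversely, let $v\in P$. Then $\theta(x)v\in\Psi_*\Phi_*P$ is at bounded distance from $\Psi(w)$ for some $w\in\Phi_*P$. So $\Psi\Phi(v)$ is at bounded distance from $\Psi(w)$, and hence $\Phi(v)$ is at bounded distance from $w$. All of these bounds are uniform.
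\end{proof}

\begin{thm}\label{T:lift}
Suppose that $X$ and $Y$ are recurrent. Every equivalence $\Phi:\G_X\to\G_Y$ lifts to a causal equivalence $\bPhi:\G_{\ol X}\to\G_{\ol Y}$ with a causal quasi-inverse, in the sense that $\pi\bPhi\cong\Phi\pi$.
\end{thm}

\begin{proof}
Let $\bPhi(z)_n$ be the source of the vertex of height $n$ in $\Phi_*P_z$. This defines $\bPhi(z)\in\ol Y$. Let $\kappa(z)$ be the vertex of height $0$, so that
\[
\kappa(z)=(\Phi(z_0),0,\bPhi(z)_0),\qquad \Phi_*P_z=\kappa(z)P_{\bPhi(z)}.
\]
Put $\psi_z(n)=d(\Phi\pi[z,n])$, which is locally constant in $z$. From $\Phi_*P_z=\Phi(\pi[z,n])\Phi_*P_{\sigma^nz}$ we get $\bPhi(\sigma^nz)=\sigma^{\psi_z(n)}\bPhi(z)$. So $\bPhi[z,n]:=[\bPhi(z),\psi_z(n)]$ is a functor.

The unit $\Phi(z_0)$ is at bounded distance from a vertex of $\Phi_*P_z$, and that vertex has bounded height. So $\dist(\Phi(z_0),\kappa(z))\le C$ for a constant $C$. Applying \eqref{E:merge} at $\sigma^nz$ gives
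\begin{equation}\label{E:formula}
\bPhi(z)_{\psi_z(n)+C\one}=\sigma^{C\one}\Phi(z_n)\qquad(n\in\bZ^k).
\end{equation}
Since $\Phi_*P_z$ lies within distance $R$ of $\Phi(P_z)$, every point of $\bZ^k$ lies within distance $R$ of $\psi_z(\bZ^k)$. Given $z$ and $j\in\bZ^k$, we can therefore choose $n$ with $\psi_z(n)+C\one\le j$. Then $\bPhi(z')_j=\sigma^{j-\psi_z(n)}\Phi(z'_n)$ for all $z'$ near $z$. Thus $\bPhi$ is continuous.

The case $n=0$ of \eqref{E:formula} shows that $\bPhi$ is causal and that $\kappa$ is continuous. Comparing ranges, sources and degrees gives
\[
\Phi(\pi[z,n])\,\kappa(\sigma^nz)=\kappa(z)\,\pi\bPhi[z,n].
\]
Hence $\pi\bPhi\cong\Phi\pi$.

Construct $\bPsi$ and $\kappa'$ from $\Psi$, and consider the continuous map
\[
\eta(z)=\theta(z_0)^{-1}\,\Psi(\kappa(z))\,\kappa'(\bPhi(z)).
\]
By Theorem \ref{T:flats} and the identities above,
\[
\eta(z)P_{\bPsi\bPhi(z)}=P_z,\qquad \pi[z,n]\,\eta(\sigma^nz)=\eta(z)\,\pi\bPsi\bPhi[z,n].
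\]
These two equations give \eqref{E:m} with $m=d\circ\eta$. So $\bPsi\bPhi\cong\mathrm{id}$, and symmetrically $\bPhi\bPsi\cong\mathrm{id}$.
\end{proof}

\section{Cycline Pairs}\label{S:pairs}

For paths $\mu,\nu$ in $\Lambda$ with the same source, write $\mu\sim\nu$ if $\mu x=\nu x$ for all $x\in s(\mu)\Lambda^\infty$. The cycline subalgebra is $\M_\Lambda=\ca(s_\mu s_\nu^*:\mu\sim\nu)$. If $\Lambda$ is strongly connected, the differences $d(\mu)-d(\nu)$ with $\mu\sim\nu$ form a subgroup $\Per\Lambda$ of $\bZ^k$. By \cite[Theorem 6.2]{Yang} and its proof,
\begin{equation}\label{E:yang}
\M_\Lambda=\fD_\Lambda'\cap\ca(\Lambda)\cong\fD_\Lambda\otimes\ca(\Per\Lambda),
\end{equation}
with $\fD_\Lambda$ corresponding to $\fD_\Lambda\otimes1$.

\begin{thm}\label{T:main}
Let $\Lambda$ be a strongly connected $k$-graph and $\Gamma$ a strongly connected $l$-graph. The following are equivalent, and they imply $k=l$.
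\begin{itemize}
\item[(i)] Some isomorphism $\ca(\Lambda)\otimes\K\to\ca(\Gamma)\otimes\K$ carries $\M_\Lambda\otimes c_0$ onto $\M_\Gamma\otimes c_0$.
\item[(ii)] Some such isomorphism carries $\fD_\Lambda\otimes c_0$ onto $\fD_\Gamma\otimes c_0$.
\item[(iii)] The groupoids $\G_\Lambda$ and $\G_\Gamma$ are equivalent.
\item[(iv)] The two-sided shifts of $\Lambda$ and $\Gamma$ are flow equivalent.
\end{itemize}
\end{thm}

\begin{proof}
The dual group of $\Per\Lambda$ is connected. So by \eqref{E:yang}, $\fD_\Lambda\otimes c_0$ is generated by the projections of $\M_\Lambda\otimes c_0$, and the latter is its relative commutant. This proves (i)$\Leftrightarrow$(ii).

By \cite[Theorem 3.3]{CRST21}, two second countable Hausdorff \'etale groupoids with torsion-free abelian isotropy are isomorphic if and only if their reduced C*-algebras are isomorphic by a map preserving the diagonals. Applying this to the products of $\G_\Lambda$ and $\G_\Gamma$ with the full equivalence relation on $\bN$ gives (ii)$\Leftrightarrow$(iii).

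Finally, (iii)$\Rightarrow$(iv) follows from Lemma \ref{L:parry} and Theorem \ref{T:lift}, and (iv)$\Rightarrow$(iii) is Proposition \ref{P:descent}. The ranks agree by Lemma \ref{L:chain}.
\end{proof}

A minimal, topologically principal \'etale groupoid over a Cantor set is determined by its topological full group \cite[Theorem 3.10]{Mat15}. So we have the following.

\begin{cor}
If $\Lambda$ and $\Gamma$ are strongly connected and aperiodic, and the topological full groups of $\G_\Lambda$ and $\G_\Gamma$ are isomorphic, then their two-sided shifts are flow equivalent.
\end{cor}

The next consequence does not mention two-sided shifts at all. It is a higher rank counterpart of the duality for hyperbolic groupoids in \cite{Nek15}.

\begin{cor}\label{C:dual}
If $\Lambda$ and $\Gamma$ satisfy the conditions of Theorem \ref{T:main}, then so do the opposite graphs $\Lambda^\op$ and $\Gamma^\op$.
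\end{cor}

\begin{proof}
Say that two-sided paths $z,z'$ \textit{agree on} $[a,b]$ if $z(a\one,b\one)=z'(a\one,b\one)$, and similarly for half-lines. By the factorization property, agreement on two overlapping intervals implies agreement on their union. Let $\bPhi,\bPsi$ be causal and quasi-inverse to each other. The two-sided paths of the opposite graphs are obtained by reflection. So, by symmetry, it suffices to show that $\bPsi(w)$ and $\bPsi(w')$ agree on $(-\infty,0]$ whenever $w,w'$ agree on $(-\infty,T]$, for some $T$.

Let $C$ bound the coordinates of $d(\bPhi[z,-\one])$. Using causality and compactness, choose $N$ so that $z_{-N\one}$ determines $\bPhi(z)_{-C\one}$, and so that on each cylinder set over $[-N,N]$ the map $\bPhi$ is injective and $d(\bPhi[z,-\one])$ is constant. By compactness again, there are $M\ge0$ and then $M'\ge N$ such that:
\begin{itemize}
\item[(a)] if $z,z'$ agree on $[-N,N]$ and their images under $\bPhi$ agree on $[-M,M]$, then $z,z'$ agree on $[-N-1,N]$;
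\item[(b)] if $z,z'$ agree on $[-N,M']$, then their images agree on $[-C,M]$.
\end{itemize}

Call $(z,z')$ \textit{good} if $z,z'$ agree on $[-N-1,M']$ and their images agree on $(-\infty,0]$. In that case $\sigma^{-\one}z$ and $\sigma^{-\one}z'$ agree on $[-N,M']$, and their images agree on $(-\infty,-C]$. By (b) these images agree on $(-\infty,M]$. By (a), the pair $(\sigma^{-\one}z,\sigma^{-\one}z')$ is then good. Iterating, the members of a good pair agree on $(-\infty,0]$.

For $T$ large, $(\bPsi(w),\bPsi(w'))$ is good, by uniform continuity of $\bPsi$ and by \eqref{E:m} for $\bPhi\bPsi$.
\end{proof}

We finish this section with two examples which show how higher rank differs from rank one.

\begin{eg}\label{Eg:pullback}
Let $f\in\mathrm{GL}_k(\bZ)$ have non-negative entries. Then $f(\bN^k)$ is cofinal in $\bN^k$. So the pullback $f^*\Lambda$ of \cite{KP00, Yang} has the same infinite paths as $\Lambda$, and $(x,n,y)\mapsto(x,f(n),y)$ is an isomorphism $\G_{f^*\Lambda}\to\G_\Lambda$. For $k\ge 2$ we can choose $f_1,f_2$ with $f_1(\bN^k)\cap f_2(\bN^k)=\{0\}$. The resulting isomorphism $\G_{f_1^*\Lambda}\to\G_{f_2^*\Lambda}$ takes every non-zero degree in $\bN^k$ out of $\bN^k$.
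\end{eg}

\begin{eg}
Causality cannot be omitted from Definition \ref{D:flow}. Let $Z$ be Ledrappier's shift, consisting of the $u\in\mathbb F_2^{\bZ^2}$ with $u_n+u_{n+e_1}+u_{n+e_2}=0$. Let $X$ and $Y$ be the restrictions to $\bN^2$ of $Z$ and of its reflection in the origin. On both groups the $\sigma^{e_i}$ are surjective endomorphisms with kernels of order two. So $X$ and $Y$ are recurrent systems, and $\G_{\ol X}\cong\G_{\ol Y}$ by reflection.

On $X$ we have $\sigma^{e_2}=1+\sigma^{e_1}$, so $\ker\sigma^{(p,q)}=\ker\sigma^{(p,0)}\oplus\ker\sigma^{(0,q)}$. Hence the fibres of $\G_X$ are products $T\times T$ of two $3$-regular trees. On $Y$ the two kernels coincide, so $\sigma^{e_2}$ is $\sigma^{e_1}$ composed with a commuting automorphism. Hence the fibres of $\G_Y$ are quasi-isometric to $T\times\bZ$. These two spaces are not quasi-isometric \cite{KL97}, so $\G_X$ and $\G_Y$ are not equivalent.
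\end{eg}

\section{Rigidity of Boundary Actions}\label{S:build}

In this section \textbf{$\Delta$ is a locally finite, thick, irreducible affine building of dimension $k\ge2$, and $G$ is a torsion-free group acting properly and cocompactly on $\Delta$ by type-preserving automorphisms.} We give $\Delta$ its CAT(0) metric and its complete system of apartments. The space of chambers at infinity is $\Omega$. In the groupoid $G\ltimes\Omega$, the pair $(g,\omega)$ has source $\omega$ and range $g\omega$.

\subsection{The graph of a lattice}

Let $\bA$ be the model apartment, with a special vertex as origin and with Weyl chamber $\fc$. Let $L$ be the translation subgroup of the affine Weyl group. We identify $L$ with $\bZ^k$ through a basis lying in the interior of $\fc$. Let $\Delta_0$ be the set of vertices having the type of the origin.

A \textit{chart} is a type-preserving isometric embedding $f:\bA\to\Delta$. The charts form a locally compact space $\fF$. We write $f^\pm\in\Omega$ for the chamber at infinity of $f(\pm\fc)$, and $O(c)$ for the set of chambers opposite to $c\in\Omega$. Two chambers are \textit{$N$-close at $x\in\Delta_0$} if their sectors based at $x$ agree within distance $N$ of $x$. For each $x$, these relations define the compact, totally disconnected topology of $\Omega$. We use the following standard facts; see \cite{AB08, GKVW12}.
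\begin{itemize}
\item[(B1)] Sharing a panel of a given type is a closed relation on $\Omega$. The set of chambers containing a given panel has no isolated points.
\item[(B2)] The set of opposite pairs is open in $\Omega\times\Omega$. The map $f\mapsto(f^-,f^+)$ is a local homeomorphism of $\fF$ onto it, whose fibres are the $L$-orbits.
\item[(B3)] If some chamber containing a given panel lies in $O(c)$, then all but exactly one of them do.
\item[(B4)] Finitely many apartments with a common chamber $c$ at infinity share a sector pointing to $c$.
\end{itemize}

\begin{lem}\label{L:boundary}
\begin{itemize}
\item[(i)] Let $\omega\ne\omega'$ be adjacent. Each $\omega_1$ near $\omega$ is adjacent to a chamber $\omega_1'$ which tends to $\omega'$ as $\omega_1\to\omega$.
\item[(ii)] Let $\omega\in O(c)\cap O(c')$. The chambers joined to $\omega$ by a gallery inside $O(c)\cap O(c')$ are dense in $\Omega$. In particular each $O(c)$ is dense, and any finite set of chambers has a common opposite.
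\item[(iii)] A finite clopen partition of $\Omega$ whose cells are permuted by $G$ is trivial.
\item[(iv)] If $1\neq g\in G$, then the charts whose apartment has a point at infinity fixed by $g$ form a nowhere dense subset of $\fF$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Choose $c$ opposite to $\omega$ in an apartment containing $\omega$ and $\omega'$. For $\omega_1\in O(c)$, let $\omega'_1$ be the unique chamber outside $O(c)$ which contains the corresponding panel of $\omega_1$. By (B1)--(B3), its only possible limit point as $\omega_1\to\omega$ is $\omega'$.

(ii) Let $E$ be the set in question. By (B3), if a panel lies in a chamber of $E$, then all but at most two of the chambers containing it lie in $E$. By (B1) they all lie in $\ol E$. By (i), $\ol E$ is therefore closed under adjacency, and so equals $\Omega$.

(iii) By cocompactness there is $N$ such that chambers which are $N$-close at some vertex lie in the same cell. Any two chambers have a common opposite, and so are $N$-close at some vertex by (B4).

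(iv) Since $G$ is torsion-free, proper and cocompact, $g$ translates an axis \cite[Chapter II.6]{BH99}. Let $a_\pm$ be its ends, and choose chambers $c_\pm$ containing them. Suppose that $g$ fixes a point $\xi$ at infinity. Then $g$ changes the Busemann function of $\xi$ by a constant. So the asymptotic slopes $-\cos\angle(\xi,a_\pm)$ of this function along the two halves of the axis add up to zero.

By irreducibility, chambers at infinity have diameter less than $\pi/2$. If $\xi$ lay in a chamber of $O(c_+)\cap O(c_-)$, both angles would therefore exceed $\pi/2$, which is impossible. So each chart in question has a chamber at infinity outside the dense open set $O(c_+)\cap O(c_-)$. By (B2), each of the finitely many chambers at infinity of a chart is a continuous open function of the chart. The claim follows.
\end{proof}

The next construction is a version, for all types, of the one in \cite{RS99}. Let $\delta$ be the Weyl distance between alcoves of $\Delta$, and put
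\[
\Lambda=G\backslash\{(a,b):\delta(a,b)\in\bN^k\subseteq L\},\qquad d[a,b]=\delta(a,b).
\]

\begin{lem}\label{L:graph}
The set $\Lambda$ is a strongly connected $k$-graph, and there are identifications
\[
\Lambda^\infty=G\backslash(\Delta_0\times\Omega),\qquad\ol{\Lambda^\infty}=G\backslash\fF,\qquad\G_\Lambda=G\backslash(\Delta_0\times\Delta_0\times\Omega).
\]
Here $[x,y,\omega]$ has range $[x,\omega]$ and source $[y,\omega]$. The map $y\mapsto[x,y,\omega]$ identifies $\Delta_0$ with the fibre over $[x,\omega]$, and the flats in this fibre are the sets $f(L)$ with $f\in\fF$ and $f^+=\omega$. The groupoid $\G_\Lambda$ is equivalent to $G\ltimes\Omega$.
\end{lem}

\begin{proof}
Coxeter length is additive on dominant translations. With the building axioms, this gives composition and unique factorization of pairs. As $G$ acts freely and cocompactly, $\Lambda$ is a finite $k$-graph.

A map from a subset of the Weyl group to the alcoves which preserves $\delta$ extends to a chart \cite{AB08}. The translates of the fundamental alcove by $\bN^k$ and by $\bZ^k$ have combinatorial convex hulls $\fc$ and $\bA$. So one-sided and two-sided paths are $G$-orbits of sectors and of charts, and $\sigma^p$ moves the tip of a sector by $p$. Two sectors have the same chamber at infinity exactly when they share a subsector. Together with freeness, this gives the descriptions of $\G_\Lambda$ and of its flats.

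Choose representatives for $G\backslash\Delta_0$, including a vertex $o$. Let $g_x\in G$ be the element taking the representative of $x$ to $x$. Then
\begin{equation}\label{E:IJ}
[x,y,\omega]\mapsto(g_x^{-1}g_y,\,g_y^{-1}\omega)\qquad\text{and}\qquad(g,\omega)\mapsto[o,go,g\omega]
\end{equation}
are quasi-inverse equivalences.

In $\Delta$, the number of alcoves containing a panel depends only on its type \cite{Par06}. So each vertex of $\Lambda$ receives and emits the same number $q_n$ of paths of degree $n$. Giving $\lambda\Lambda^\infty$ the mass $(|\Lambda^0|q_{d(\lambda)})^{-1}$ therefore defines an invariant probability measure. By Poincar\'e recurrence every path lies on a cycle. Finally, $\Lambda$ is connected by Lemma \ref{L:boundary} (iii), and hence strongly connected.
\end{proof}

\subsection{The rigidity theorem}

Let $(\Delta',G')$ be a second pair as above, and mark its objects with primes.

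\begin{thm}\label{T:mostow}
Every equivalence $G\ltimes\Omega\to G'\ltimes\Omega'$ is isomorphic to one of the form $(g,\omega)\mapsto(\rho(g),\chi(\omega))$, where $\rho:G\to G'$ is a group isomorphism and $\chi:\Omega\to\Omega'$ is a homeomorphism with $\chi(g\omega)=\rho(g)\chi(\omega)$.
\end{thm}

\begin{proof}
Write the equivalence as $(g,\omega)\mapsto(\alpha(g,\omega),\varphi(\omega))$. For $x\in\Delta_0$, define the locally constant function $\beta_x:\Omega\to G'$ by $\beta_x(\omega)=\alpha(g_x,g_x^{-1}\omega)$. The cocycle identity gives
\begin{equation}\label{E:beta}
\beta_{gx}(g\omega)=\alpha(g,\omega)\beta_x(\omega).
\end{equation}
Composing with \eqref{E:IJ}, we obtain the equivalence
\[
\Phi:\G_\Lambda\to\G_{\Lambda'},\qquad\Phi[x,y,\omega]=[\beta_x(\omega)o',\,\beta_y(\omega)o',\,\varphi(\omega)].
\]
By Theorem \ref{T:flats}, for each chart $f$ the set $\{\beta_y(f^+)o':y\in f(L)\}$ lies at finite Hausdorff distance from an apartment $A_f$ of $\Delta'$. The lift $\bPhi:G\backslash\fF\to G'\backslash\fF'$ of Theorem \ref{T:lift} is a local homeomorphism, and it sends the orbit of $f$ to the orbit of a chart of $A_f$.

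\smallskip
\textit{Step 1: holonomy on $O(c)$.} By \eqref{E:beta}, the element $\beta_x(\omega)^{-1}\beta_y(\omega)$ depends only on the $G$-orbit of $(x,y,\omega)$. Hence it stays in a finite set when $\dist(x,y)$ is bounded. Moreover, there is $N$ such that it takes the same value at $\omega$ and $\omega'$ whenever these are $N$-close at $x$ and $\dist(x,y)\le\max_i|e_i|$. For such $x,y,\omega,\omega'$ we have
\begin{equation}\label{E:step}
\beta_x(\omega')\beta_x(\omega)^{-1}=\beta_y(\omega')\beta_y(\omega)^{-1}.
\end{equation}

Let $\omega,\omega'\in O(c)$. By (B4) there are charts $f,f'$ with $(f^-,f^+)=(c,\omega)$ and $(f'^-,f'^+)=(c,\omega')$ which agree on a translate of $-\fc$. This pair is unique up to a common translation. Let $D$ be the set of $n\in L$ such that $f=f'$ on the ball of radius $N$ about $n$. Geodesic rays with the same origin and the same end coincide. So the non-empty set $D$ is stable under subtracting each $e_i$. Any two of its points have a common lower bound, so \eqref{E:step} shows that
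\[
\tau_c(\omega',\omega):=\beta_{f(n)}(\omega')\beta_{f(n)}(\omega)^{-1}\qquad(n\in D)
\]
does not depend on $n$.

By (B2) the same vertex $f(n)$ can be used for all nearby triples. So $\tau_c(\omega',\omega)$ is locally constant in $(c,\omega',\omega)$. From (B4) and \eqref{E:beta} we get
\begin{align}
\tau_c(\omega'',\omega')\tau_c(\omega',\omega)&=\tau_c(\omega'',\omega),\label{E:tau1}\\
\tau_{gc}(g\omega',g\omega)\,\alpha(g,\omega)&=\alpha(g,\omega')\,\tau_c(\omega',\omega).\label{E:tau2}
\end{align}

\smallskip
\textit{Step 2: independence of $c$ for adjacent chambers.} Let $\omega\neq\omega'$ be adjacent chambers in $O(c)\cap O(c')$, and put
\[
h=\tau_{c'}(\omega',\omega)^{-1}\tau_c(\omega',\omega)\in G'.
\]
We claim that $h=1$.

As $k\ge2$, there is a non-zero $v\in L$ on the face of $\fc$ which corresponds to the common panel. Take $f,f'$ and $D$ as in Step 1. Both charts send the direction $v$ to the same point at infinity, so $D$ is also stable under adding $v$. Thus $\tau_c(\omega',\omega)$ can be computed at each of the vertices $x_t=f(n+tv)$, where $n\in D$ is fixed and $t\in\bN$. In the same way, $\tau_{c'}(\omega',\omega)$ can be computed at vertices $y_t$ which move at the same speed along an asymptotic ray. In particular, $\dist(x_t,y_t)$ is bounded. With $b_t=\beta_{x_t}(\omega)$, the elements
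\[
b_t^{-1}hb_t=\big(\beta_{x_t}(\omega)^{-1}\beta_{y_t}(\omega)\big)\big(\beta_{y_t}(\omega')^{-1}\beta_{x_t}(\omega')\big)
\]
therefore stay in a finite set. So $h$ moves the vertices $b_to'$ by a bounded amount. These vertices leave every bounded set, since $\Phi$ is finite-to-one on fibres, and they stay at bounded distance from $A_f$. Passing to a subsequence, we see that $h$ fixes a point at infinity of $A_f$.

Now let $f_1$ be any chart near $f$. Replace $c,\omega$ by $f_1^-,f_1^+$, keep $c'$, and replace $\omega'$ by the nearby chamber given by Lemma \ref{L:boundary} (i). By local constancy, $h$ does not change. So $h$ fixes a point at infinity of $A_{f_1}$ for all $f_1$ in a neighbourhood of $f$.

Since $\bPhi$ is open, it follows that in some non-empty open subset of $\fF'$, the apartment of every chart has a point at infinity fixed by a conjugate of $h$. If $h\neq1$, this contradicts Lemma \ref{L:boundary} (iv) and Baire's theorem. The claim is proved.

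\smallskip
\textit{Step 3: untwisting the cocycle.} Let $\omega\in O(c)\cap O(c')$. By Step 2, \eqref{E:tau1} and Lemma \ref{L:boundary} (ii), the locally constant functions $\tau_c(\cdot,\omega)$ and $\tau_{c'}(\cdot,\omega)$ agree on a dense subset of $O(c)\cap O(c')$, and hence on all of it. Any three chambers have a common opposite. So the $\tau_c$ glue to a locally constant function $\tau:\Omega\times\Omega\to G'$ satisfying \eqref{E:tau1} and \eqref{E:tau2}.

Fix $\omega_0$ and put $b(\omega)=\tau(\omega_0,\omega)$. Then $\tau(\omega',\omega)=b(\omega')^{-1}b(\omega)$, and \eqref{E:tau2} says that
\[
\rho(g):=b(g\omega)\alpha(g,\omega)b(\omega)^{-1}
\]
does not depend on $\omega$. So $\rho$ is a homomorphism, and our equivalence is isomorphic to $(\rho,\chi)$, where $\chi(\omega)=b(\omega)\varphi(\omega)$.

\smallskip
\textit{Step 4: invertibility.} In the same way we may take a quasi-inverse of the form $(\rho',\chi')$. There is then a locally constant $\theta:\Omega\to G$ with
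\[
\theta(g\omega)=\rho'\rho(g)\,\theta(\omega)\,g^{-1}\qquad\text{and}\qquad\chi'\chi(\omega)=\theta(\omega)\omega.
\]
The first identity shows that $G$ permutes the level sets of $\theta$. By Lemma \ref{L:boundary} (iii), $\theta$ is constant. So $\rho'\rho$ and $\chi'\chi$ are bijective, and by symmetry so are $\rho\rho'$ and $\chi\chi'$. Hence $\rho$ is an isomorphism and $\chi$ is a homeomorphism.
\end{proof}

\begin{cor}
The following are equivalent.
\begin{itemize}
\item[(i)] Some isomorphism $(C(\Omega)\rtimes_rG)\otimes\K\to(C(\Omega')\rtimes_rG')\otimes\K$ carries $C(\Omega)\otimes c_0$ onto $C(\Omega')\otimes c_0$.
\item[(ii)] The graphs $\Lambda$ and $\Lambda'$ satisfy the conditions of Theorem \ref{T:main}.
\item[(iii)] The two boundary actions have isomorphic topological full groups.
\item[(iv)] The two boundary actions are conjugate through an isomorphism $G\cong G'$.
\end{itemize}
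\end{cor}

\begin{proof}
By Lemma \ref{L:graph} and the proof of Theorem \ref{T:main}, both (i) and (ii) say that $G\ltimes\Omega$ and $G'\ltimes\Omega'$ are equivalent. By Theorem \ref{T:mostow} this is the same as (iv), and (iv) clearly implies (iii). The actions are minimal because the graphs are strongly connected, and they are topologically free by Lemma \ref{L:boundary} (iv). So (iii) implies that the groupoids are isomorphic, by \cite[Theorem 3.10]{Mat15}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB08} P. Abramenko and K. S. Brown, \textit{Buildings: Theory and Applications}, Springer, 2008.

\bibitem{BKS16} M. Bestvina, B. Kleiner and M. Sageev, \textit{Quasiflats in CAT(0) 2-complexes}, Algebr. Geom. Topol. \textbf{16} (2016), 2663--2676.

\bibitem{BH99} M. R. Bridson and A. Haefliger, \textit{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem{BNR14} J. H. Brown, G. Nagy and S. Reznikoff, \textit{A generalized Cuntz--Krieger uniqueness theorem for higher-rank graphs}, J. Funct. Anal. \textbf{266} (2014), 2590--2609.

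\bibitem{BNRSW16} J. H. Brown, G. Nagy, S. Reznikoff, A. Sims and D. P. Williams, \textit{Cartan subalgebras in C*-algebras of Hausdorff \'etale groupoids}, Integral Equations Operator Theory \textbf{85} (2016), 109--126.

\bibitem{CEOR19} T. M. Carlsen, S. Eilers, E. Ortega and G. Restorff, \textit{Flow equivalence and orbit equivalence for shifts of finite type and isomorphism of their groupoids}, J. Math. Anal. Appl. \textbf{469} (2019), 1088--1110.

\bibitem{CR21} T. M. Carlsen and J. Rout, \textit{Orbit equivalence of higher-rank graphs}, J. Operator Theory \textbf{86} (2021).

\bibitem{CRST21} T. M. Carlsen, E. Ruiz, A. Sims and M. Tomforde, \textit{Reconstruction of groupoids and C*-rigidity of dynamical systems}, Adv. Math. \textbf{390} (2021), 107923.

\bibitem{EFG22} C. Eckhardt, K. Fieldhouse, D. Gent, E. Gillaspy, I. Gonzales and D. Pask, \textit{Moves on $k$-graphs preserving Morita equivalence}, Canad. J. Math. \textbf{74} (2022); arXiv:2006.13441.

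\bibitem{FKPS19} C. Farsi, A. Kumjian, D. Pask and A. Sims, \textit{Ample groupoids: equivalence, homology, and Matui's HK conjecture}, M\"unster J. Math. \textbf{12} (2019), 411--451.

\bibitem{Fra84} J. Franks, \textit{Flow equivalence of subshifts of finite type}, Ergodic Theory Dynam. Systems \textbf{4} (1984), 53--66.

\bibitem{GKVW12} T. Grundh\"ofer, L. Kramer, H. Van Maldeghem and R. M. Weiss, \textit{Compact totally disconnected Moufang buildings}, Tohoku Math. J. \textbf{64} (2012), 333--360.

\bibitem{KK96} A. Katok and A. Kononenko, \textit{Cocycles' stability for partially hyperbolic systems}, Math. Res. Lett. \textbf{3} (1996), 191--210.

\bibitem{KL97} B. Kleiner and B. Leeb, \textit{Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings}, Publ. Math. IH\'ES \textbf{86} (1997), 115--197.

\bibitem{KP00} A. Kumjian and D. Pask, \textit{Higher rank graph C*-algebras}, New York J. Math. \textbf{6} (2000), 1--20.

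\bibitem{KP03} A. Kumjian and D. Pask, \textit{Actions of $\bZ^k$ associated to higher rank graphs}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 1153--1172.

\bibitem{Li18} X. Li, \textit{Continuous orbit equivalence rigidity}, Ergodic Theory Dynam. Systems \textbf{38} (2018), 1543--1563.

\bibitem{MM14} K. Matsumoto and H. Matui, \textit{Continuous orbit equivalence of topological Markov shifts and Cuntz--Krieger algebras}, Kyoto J. Math. \textbf{54} (2014), 863--877.

\bibitem{Mat15} H. Matui, \textit{Topological full groups of one-sided shifts of finite type}, J. Reine Angew. Math. \textbf{705} (2015), 35--84.

\bibitem{Mat16} H. Matui, \textit{\'Etale groupoids arising from products of shifts of finite type}, Adv. Math. \textbf{303} (2016), 502--548.

\bibitem{Nek15} V. Nekrashevych, \textit{Hyperbolic groupoids and duality}, Mem. Amer. Math. Soc. \textbf{237} (2015).

\bibitem{Par06} J. Parkinson, \textit{Buildings and Hecke algebras}, J. Algebra \textbf{297} (2006), 1--49.

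\bibitem{PS75} W. Parry and D. Sullivan, \textit{A topological invariant of flows on 1-dimensional spaces}, Topology \textbf{14} (1975), 297--299.

\bibitem{RS99} G. Robertson and T. Steger, \textit{Affine buildings, tiling systems and higher rank Cuntz--Krieger algebras}, J. Reine Angew. Math. \textbf{513} (1999), 115--144.

\bibitem{Sch95} K. Schmidt, \textit{The cohomology of higher-dimensional shifts of finite type}, Pacific J. Math. \textbf{170} (1995), 237--269.

\bibitem{Yang} D. Yang, \textit{Periodic higher rank graphs revisited}, arXiv preprint, March 2014.

\end{thebibliography}

\end{document}
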